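\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.3in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Better bounds for cliques in hypergraphs with forbidden substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmsen proved that a $k$-uniform hypergraph on $n$ vertices with $\alpha\binom{n}{m}$ cliques of size $m$ and no complete $m$-tuple of missing edges has a clique on $\beta n$ vertices. His $\beta$ has order $\alpha^{k^{m-1}}$ and is doubly exponentially small in $m$. For graphs we prove the bound $\beta\geq\exp(-O(m^5\ln^2(e/\alpha)))$. For every $k$ we show that the optimal $\beta$ satisfies $1-\beta=\Theta_k(\min\{1,(\frac1m\ln\frac1\alpha)^{1/k}\})$, so that $\beta$ can be chosen independently of $m$. We also show that the order $\alpha^{k^{m-1}}$ is never optimal when $m>k$.
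\end{abstract}

\maketitle

\section{Introduction}

A graph may have half of all possible edges and no triangle, so density alone does not force large cliques. This changes when induced subgraphs are forbidden. Gy\'arf\'as, Hubenko, and Solymosi \cite{ghs} proved that a graph with $n$ vertices, $\alpha\binom n2$ edges and no induced $K_{2,2}$ has a clique on $\Omega(\alpha^2n)$ vertices. Holmsen \cite{holmsen} extended this to hypergraphs, and deduced that colorful Helly theorems imply fractional ones.

To state his result, let $H=(V,E)$ be a $k$-uniform hypergraph. The $k$-subsets of $V$ that are not in $E$ are the {\em missing edges}, and a {\em clique} is a set of vertices containing no missing edge. We write $\omega(H)$ for the largest size of a clique and $c_m(H)$ for the number of cliques of size $m$.

\begin{definition*}
Let $m\geq k$. Pairwise disjoint missing edges $\tau_1,\dots,\tau_m$ form a {\em complete $m$-tuple} if every set consisting of one vertex from each $\tau_i$ is a clique.
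\end{definition*}

In a graph, this is an induced copy of the complete $m$-partite graph $K_2(m)=K_{2,\dots,2}$. For $\alpha\in(0,1)$, let $\beta(\alpha,k,m)$ be the infimum of $\omega(H)/n$ over all $k$-uniform hypergraphs $H$ on $n\geq m$ vertices which satisfy $c_m(H)\geq\alpha\binom nm$ and contain no complete $m$-tuple.

\begin{theorem*}[Holmsen]
We have $\beta(\alpha,k,m)>0$ for all $m\geq k\geq2$ and $\alpha\in(0,1)$.
\end{theorem*}

The constant produced by the proof in \cite{holmsen} is
\begin{equation}\label{eq:old}
(12km)^{-(k+k^2+\dots+k^{m-1})}\,\alpha^{k^{m-1}},
\end{equation}
which is doubly exponentially small in $m$ whatever the value of $\alpha$. To our knowledge this has remained the best general bound. Better bounds are known under additional hypotheses. See Chen, Ma, and Yang \cite{cmy} for graphs with more forbidden configurations, and Fl{\o}ystad and Holmsen \cite{fh} for the case $k=m=2$ with a topological condition.

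\subsection*{Results}
For graphs, we replace the exponent $2^{m-1}$ by a polynomial in $m$, at the cost of one logarithm.

\begin{theorem}\label{thm:graphs}
There is an absolute constant $C$ such that for all $m\geq2$ and $\alpha\in(0,1)$,
\[\beta(\alpha,2,m)\geq\exp\big(-Cm^5\ln^2(e/\alpha)\big).\]
\end{theorem}

{\em Remark.} This is stronger than \eqref{eq:old} whenever $\ln(e/\alpha)<2^{m-1}/(Cm^5)$. For example, when $\alpha=6^{-m}$ it gives $\ln(1/\beta)=O(m^7)$, where \eqref{eq:old} is exponential in $m$. We will see that $\ln(1/\beta)=\Omega(m)$ for this $\alpha$.

\medskip

Our second result holds for every $k$. It determines $1-\beta$ up to a factor $O(k)$, uniformly in $\alpha$ and $m$.

\begin{theorem}\label{thm:uniform}
Let $m\geq k\geq2$ and $\alpha\in(0,1)$, and put $\lambda=\big(\frac1m\ln\frac1\alpha\big)^{1/k}$. Then
\[\tfrac1{11}\min\{1,\lambda\}\;\leq\;1-\beta(\alpha,k,m)\;\leq\;24k\lambda.\]
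\end{theorem}

Thus, for fixed $\alpha$ and $k$, the optimal constant tends to $1$ as $m\to\infty$. In particular $\inf_m\beta(\alpha,k,m)>0$, so the constant in Holmsen's theorem need not depend on $m$ at all. We even have $\beta\geq\frac12$ for all $\alpha\geq\exp(-m/(48k)^k)$. This range is optimal up to the constant in the exponent, since for fixed $k$ the value $\beta(6^{-m},k,m)$ is exponentially small in $m$.

The third result improves \eqref{eq:old} for all values of the parameters.

\begin{theorem}\label{thm:all}
Let $m\geq k\geq2$ and $\alpha\in(0,1)$, and put $\zeta=\binom mk k^{k-m}$. Then
\[\beta(\alpha,k,m)\geq(6m)^{-m}\max\Big\{\alpha,\frac{\alpha}{\alpha+\zeta}\Big\}^{k^{m-1}}.\]
Moreover, if $m>k$ are fixed, then $\beta(\alpha,k,m)/\alpha^{k^{m-1}}\to\infty$ as $\alpha\to0$.
\end{theorem}

{\em Remark.} One would like to have $\beta(\alpha,k,m)\geq(\alpha/2)^{m^{C(k)}}$ for all parameters, and we do not prove this. Theorem \ref{thm:uniform} gives it for $\alpha\geq\exp(-m/(48k)^k)$, and Theorem \ref{thm:graphs} gives it for graphs up to one logarithm in the exponent. For fixed $k$ and $m$ and $\alpha\to0$ we do not lower the exponent $k^{m-1}$. We explain in Section \ref{sec:app} why doing so would be progress on open Tur\'an type problems.

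\subsection*{Outline of paper}
Section \ref{sec:blowup} reduces Theorems \ref{thm:graphs} and \ref{thm:all} to counting blow-ups of a clique. (For the related problem of finding one large blow-up, see \cite{nikiforov, fwz, mubayi}.) Section \ref{sec:graphs} treats graphs, using the method of Kelley and Meka \cite{km}. Theorems \ref{thm:uniform} and \ref{thm:all} are proved in Section \ref{sec:hyper}. Section \ref{sec:app} contains applications and upper bounds.

\section{From blow-ups to cliques}\label{sec:blowup}

Let $H=(V,E)$ be a $k$-uniform hypergraph on $n\geq m$ vertices. For $x\in V^m$, put $\chi(x)=1$ if the entries of $x$ are distinct and form a clique, and $\chi(x)=0$ otherwise. Let $\gamma=\E\chi$, where $x$ is uniformly distributed.

An {\em array} is a family of vertices $(x_i^a)$ indexed by $i\in[m]$ and $a\in[k]$. Its $i$th {\em row} is $(x_i^1,\dots,x_i^k)$, and its {\em transversals} are the tuples $x^w=(x_1^{w_1},\dots,x_m^{w_m})$ for $w\in[k]^m$. The array is {\em full} if $\chi(x^w)=1$ for all $w$. Let $b(H)$ be the probability that a uniformly random array is full.

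The next lemma is a form of \cite[Lemma 3.1]{holmsen}, and has the same proof.

\begin{lemma}\label{lem:missing}
Suppose $H$ has no complete $m$-tuple, and let $S\subset V$ satisfy $|S|\geq2\omega(H)$. Then $k$ independent uniformly random vertices of $S$ form a missing edge with probability at least $(2em)^{-k}$.
\end{lemma}

\begin{proof}
Take a maximal matching of missing edges in $S$, of size $t$. The uncovered vertices of $S$ form a clique, so $t\geq|S|/(2k)$. We claim that $S$ contains at least $(t/m)^k$ missing edges. This is clear if $t<m$. If $t\geq m$, then among any $m$ members of the matching there are $k$ which are all met by one missing edge in $S$. This gives at least $\binom tm/\binom{t-k}{m-k}=\binom tk/\binom mk\geq(t/m)^k$ missing edges. Hence the probability is at least $k!/(2km)^k\geq(2em)^{-k}$.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $H$ has no complete $m$-tuple, then $\omega(H)/n\geq4(6m)^{-m}\,b(H)^{1/k}$.
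\end{lemma}

\begin{proof}
Write $\kappa=\omega(H)/n$ and $\theta=(2em)^{-k}$. Let $b_i$ be the probability that a random array is full and each of its first $i$ rows is a missing edge. Then $b_0=b(H)$. The rows of a full array are pairwise disjoint, so $b_m=0$.

Fix all rows except the $i$th. There is a set $S\subset V$ such that the array is full exactly when all entries of the $i$th row lie in $S$. If $|S|<2\kappa n$, this has probability less than $(2\kappa)^k$. Otherwise Lemma \ref{lem:missing} applies to $S$. Averaging over the other rows, we get
\[b_{i-1}\leq(2\kappa)^k+\theta^{-1}b_i.\]
Therefore $b(H)\leq2(2\kappa)^k\theta^{-(m-1)}$, which gives $\kappa\geq\frac13(6m)^{-(m-1)}b(H)^{1/k}$.
\end{proof}

If $n<(6m)^m$, then $\omega(H)/n>(6m)^{-m}$, which is enough for Theorems \ref{thm:graphs} and \ref{thm:all}. In proving those theorems we may therefore assume $n\geq(6m)^m$. In that case $c_m(H)\geq\alpha\binom nm$ implies
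\begin{equation}\label{eq:gamma}
\gamma\geq\Big(1-\frac{m^2}{n}\Big)\alpha\geq\Big(1-\frac1{2k^{m-1}}\Big)\alpha.
\end{equation}

\section{Improving the bound for graphs}\label{sec:graphs}

In this section $k=2$, and $L$ is a positive integer with $\gamma\geq e^{-L}$. We will show that
\begin{equation}\label{eq:count}
b(H)\geq\exp(-5121\,m^5L^2).
\end{equation}
Set
\[r=10m^2L,\qquad p=256m^2r,\qquad q=\frac p{p-1}.\]

The positivity and decoupling arguments in Lemma \ref{lem:concentration} are due to Kelley and Meka \cite{km}, and to Kelley, Lovett, and Meka \cite{klm} in the setting of graphs. Filmus, Hatami, Hosseini, and Kelman \cite{fhhk} developed them into a counting lemma for a fixed pattern graph. Here the pattern has $2m$ vertices and every loss must be polynomial in $m$. In place of a density increment argument we use one extremal choice of vertex weights, which regularizes all pairs of rows at once.

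\begin{lemma}\label{lem:weights}
There are probability measures $\mu_1,\dots,\mu_m$ on $V$, and for $i\neq j$ nonnegative functions $A_{ij}(x,y)=A_{ji}(y,x)$ on the support of $\mu_i\times\mu_j$, with the following properties. Here $x\sim\mu_i$ and $y\sim\mu_j$ are independent, and norms refer to these measures.
\begin{enumerate}
\item[(a)] $\mu_i(v)\leq e^{pL}/n$ for all $v\in V$, and $A_{ij}(x,y)=0$ unless $xy\in E$.
\item[(b)] $\E_xA_{ij}(x,y)=1$ for every $y$.
\item[(c)] $\|A_{ij}\|_p\leq e^L$.
\item[(d)] $\|\E_x\,g(x)A_{ij}(x,\cdot)\|_p\leq\|g\|_q$ for every function $g\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose functions $f_1,\dots,f_m\geq0$ on $V$ which maximize
\[\Lambda=\E\Big[\chi(x)\prod_if_i(x_i)\Big]\]
subject to $\E f_i^q=1$ for all $i$, where both expectations are uniform. Constant functions show that $\Lambda\geq e^{-L}$. Let $\mu_i$ have density $f_i^q$ and let $P$ have density $\Lambda^{-1}\chi\prod_if_i$, with respect to the uniform measures on $V$ and $V^m$. Comparing with the functions $f_ig_i$, we get
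\begin{equation}\label{eq:extremal}
\E_P\prod_ig_i(x_i)\leq\prod_i\|g_i\|_{L^q(\mu_i)}\qquad\text{for all }g_1,\dots,g_m\geq0.
\end{equation}

Let $h$ be the density of the $i$th marginal of $P$ with respect to $\mu_i$. Take $g_l=1$ for $l\neq i$ in \eqref{eq:extremal}. By duality $\|h\|_p\leq1=\|h\|_1$, which forces $h=1$. Thus the marginals of $P$ are the measures $\mu_i$. Define $A_{ij}$ as the density of the $(i,j)$-marginal of $P$ with respect to $\mu_i\times\mu_j$. Then (b) holds, $A_{ij}$ is supported on edges, and (d) follows from \eqref{eq:extremal} by duality.

Since $\chi\leq1$ and $\E f_l\leq1$ for all $l$, the $i$th marginal of $P$ has density at most $e^Lf_i$ with respect to the uniform measure. So $f_i^q\leq e^Lf_i$, and hence $f_i^q\leq e^{pL}$. This proves (a). In the same way,
\[A_{ij}(x,y)\leq e^Lf_i(x)^{1-q}f_j(y)^{1-q}.\]
As $(q-1)p=q$, we have $\E_{\mu_i}f_i^{(1-q)p}=\E_{\mu_i}f_i^{-q}\leq1$, and (c) follows.
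\end{proof}

Fix $i\in[m]$ and indices $j_1,\dots,j_s\neq i$, not necessarily distinct. Write $A_l=A_{ij_l}$, and let $x\sim\mu_i$ and $y_l\sim\mu_{j_l}$ be independent. We call
\[D_s(y_1,\dots,y_s)=\E_x\prod_{l=1}^sA_l(x,y_l)\]
a {\em codegree function of order $s$}. Note that $D_0=1$, and that $D_1=1$ by (b).

\begin{lemma}\label{lem:upper}
If $s\geq1$, $u\geq2$ and $u(s-1)\leq p$, then $\|D_s\|_u\leq e^{s(s-1)L/p}$.
\end{lemma}

\begin{proof}
We use induction on $s$. Let $s\geq2$, so that $u\leq p$. Fix $y_1,\dots,y_{s-1}$ and put $g(x)=\prod_{l<s}A_l(x,y_l)$. By (d) and H\"older's inequality, the $L^u$-norm of $D_s$ in the variable $y_s$ is at most
\[\|g\|_q\leq\|g\|_1^{1-2/p}\|g\|_2^{2/p}=D_{s-1}^{1-2/p}\,\|g\|_2^{2/p}.\]
As a function of $y_1,\dots,y_{s-1}$, the quantity $\|g\|_2$ has $L^u$-norm at most
\[\Big\|\prod_{l<s}A_l(x,y_l)\Big\|_u\leq\prod_{l<s}\|A_l\|_{u(s-1)}\leq e^{(s-1)L},\]
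by (c). One more application of H\"older's inequality gives
\[\|D_s\|_u\leq\|D_{s-1}\|_u^{1-2/p}\,e^{2(s-1)L/p},\]
which completes the induction.
\end{proof}

We now turn this upper bound into a two-sided estimate.

\begin{lemma}\label{lem:concentration}
Every codegree function of order $s\leq2m$ satisfies $\|D_s-1\|_r\leq\frac14$.
\end{lemma}

\begin{proof}
As $D_0=D_1=1$, it suffices to prove $\|D_s-D_{s-1}\|_r\leq1/(8m)$ for $2\leq s\leq2m$. Put $\bar A=A_s-1$. For independent $z,z'\sim\mu_{j_s}$ let
\[\phi(z,z')=\E_x\bar A(x,z)\bar A(x,z').\]
By (b), $1+\phi$ is a codegree function of order $2$, so $\E(1+\phi)^p\leq e^{2L}$ by Lemma \ref{lem:upper}. All moments of $\phi$ are nonnegative, because
\begin{equation}\label{eq:square}
\E\phi^a=\E_{x_1,\dots,x_a}\Big(\E_z\prod_{c=1}^a\bar A(x_c,z)\Big)^2.
\end{equation}
Keeping a single term of the binomial expansion, and using that $r$ is even, we find
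\[e^{2L}\geq\binom pr\E\phi^r\geq(p/r)^r\|\phi\|_r^r.\]
Hence $\|\phi\|_r\leq2r/p$.

Next write $y=(y_1,\dots,y_{s-1})$, $z=y_s$ and $B(x,y)=\prod_{l<s}A_l(x,y_l)$. Then $D_s-D_{s-1}=\E_xB(x,y)\bar A(x,z)$. By the Cauchy--Schwarz inequality and \eqref{eq:square},
\begin{align*}
\E(D_s-D_{s-1})^r&=\E_{x_1,\dots,x_r}\Big(\E_y\prod_{c=1}^rB(x_c,y)\Big)\Big(\E_z\prod_{c=1}^r\bar A(x_c,z)\Big)\\
&\leq\big(\E\,\tilde D^{\,r}\big)^{1/2}\big(\E\,\phi^r\big)^{1/2},
\end{align*}
where $\tilde D(y,y')=\E_xB(x,y)B(x,y')$. This is a codegree function of order less than $4m$. Since $4mr\leq p$, Lemma \ref{lem:upper} gives $\|\tilde D\|_r\leq e^{16m^2L/p}\leq2$. Therefore $\|D_s-D_{s-1}\|_r\leq2\sqrt{r/p}=1/(8m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graphs}]
Choose the $2m$ entries of an array independently, those of the $i$th row according to $\mu_i$, and list them in any order. Let $W_s$ be the product of the weights $A_{ij}(x_i^a,x_j^{a'})$ over all unordered pairs from different rows among the first $s$ entries. Put $T_s=\E W_s$. There are at most $2m^2$ factors and $p\geq4m^2$, so (c) and H\"older's inequality give $\|W_s\|_2\leq e^{2m^2L}$.

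We claim that $T_s\geq2^{-s}$ for all $s\leq2m$. We have $T_0=1$. Suppose the claim holds for some $s<2m$, so that
\begin{equation}\label{eq:ratio}
\|W_s\|_2/T_s\leq4^me^{2m^2L}\leq e^{3m^2L}.
\end{equation}
Averaging over the next entry gives $T_{s+1}=\E[W_sD]$, where $D$ is a codegree function of order at most $2m$. By Lemma \ref{lem:concentration} and H\"older's inequality,
\[|T_{s+1}-T_s|\leq\tfrac14\|W_s\|_{r/(r-1)}\leq\tfrac14T_s\big(\|W_s\|_2/T_s\big)^{2/r}\leq\tfrac14e^{0.6}\,T_s\leq\tfrac12T_s.\]
This proves the claim, and so \eqref{eq:ratio} also holds for $s=2m$.

By the Cauchy--Schwarz inequality, $W_{2m}$ is positive with probability at least $T_{2m}^2/\|W_{2m}\|_2^2\geq e^{-6m^2L}$. When it is positive, the array is full. Passing to the uniform measure by (a), we obtain $b(H)\geq e^{-2mpL-6m^2L}$, which implies \eqref{eq:count}.

By \eqref{eq:gamma} we may take $L=\lceil\ln(2/\alpha)\rceil\leq2\ln(e/\alpha)$. Since $(6m)^m\leq e^{m^5}$, Lemma \ref{lem:reduction} now gives the theorem with $C=11000$.
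\end{proof}

\section{Improving the bound for hypergraphs}\label{sec:hyper}

\subsection*{The dependence on $m$}
The idea behind Theorem \ref{thm:uniform} is that any $2m$ disjoint missing edges span about $m/k$ disjoint missing edges running across them. A random set is unlikely to avoid all of these. We need the following standard estimate.

\begin{lemma}\label{lem:avoid}
Let $Y$ be a uniformly random $m$-subset of an $N$-element set, and let $I_1,\dots,I_u$ be disjoint $k$-subsets of that set. Declare each $I_j$ {\em active} with probability $\rho$, independently of each other and of $Y$. Then the probability that $Y$ contains no active $I_j$ is at most $\exp\big(-u\rho\,(\frac{m}{eN})^k\big)$.
\end{lemma}

\begin{proof}
Let $\pi=\Pr[I_u\subset Y]=\binom mk/\binom Nk\geq(\frac m{eN})^k$. Let $\mathcal E$ be the event that $Y$ contains no active set among $I_1,\dots,I_{u-1}$. Given $|Y\cap I_u|=i$, the set $Y\setminus I_u$ is a uniformly random $(m-i)$-subset of the complement of $I_u$. So the conditional probability of $\mathcal E$ is nondecreasing in $i$, and $\Pr[\mathcal E\mid I_u\subset Y]\geq\Pr[\mathcal E]$. The probability in question is therefore at most $(1-\rho\pi)\Pr[\mathcal E]$, and the lemma follows by induction on $u$.
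\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:uniform}]
Suppose $H$ has no complete $m$-tuple and $c_m(H)\geq\alpha\binom nm$. Fix a maximal matching of missing edges, and call its $t$ members {\em blocks}. Put $\varepsilon=kt/n$, so that $\omega(H)\geq(1-\varepsilon)n$. We may assume $t\geq1$. It suffices to prove
\begin{equation}\label{eq:dense}
\alpha\leq\exp\Big(-\frac mk\Big(\frac{\varepsilon}{6ek}\Big)^k\Big),
\end{equation}
since this gives $\varepsilon\leq6e\,k^{1+1/k}\lambda\leq24k\lambda$.

If $t<2m$, apply Lemma \ref{lem:avoid} to the blocks, with $N=n=kt/\varepsilon$ and $\rho=1$. We get
\[\ln\frac1\alpha\geq t\Big(\frac{m\varepsilon}{ekt}\Big)^k\geq m\Big(\frac{\varepsilon}{2ek}\Big)^k,\]
which implies \eqref{eq:dense}. From now on let $t\geq2m$.

For $0\leq s\leq m$, choose $s$ distinct blocks uniformly at random, and a uniformly random vertex in each. Let $a_s$ be the probability that these vertices form a clique. Then $a_s$ is nonincreasing in $s$. Let $X$ be a uniformly random $m$-subset of $V$, and let $S$ be the number of blocks it meets. Keep one random vertex of $X$ in each such block. By symmetry, given $S$, the set we keep has the distribution defining $a_S$. Hence $\alpha\leq\E a_S$.

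Put $N=\lceil4m/\varepsilon\rceil+m\leq6m/\varepsilon$. Let $Y$ be a uniformly random $m$-subset of $[N]$, and let $S'=|Y\cap[2m]|$. Reveal $X$ and $Y$ one element at a time. Whatever the history, the next vertex of $X$ lies in a new block with probability at least $k(t-m)/n\geq\varepsilon/2$. The next element of $Y$ lies in $[2m]$ with probability at most $2m/(N-m)\leq\varepsilon/2$. So $S$ stochastically dominates $S'$, and $\alpha\leq\E a_{S'}$.

Independently of $Y$, choose a uniformly random sequence $\sigma_1,\dots,\sigma_{2m}$ of distinct blocks, and uniformly random vertices $v_i\in\sigma_i$. Then $\E a_{S'}$ is the probability that $\{v_i:i\in Y\cap[2m]\}$ is a clique. Condition on the $\sigma_i$. No $m$ of them form a complete $m$-tuple. So we can greedily find disjoint $k$-sets $I_1,\dots,I_u\subset[2m]$ with $u\geq m/k$, and missing edges $e_1,\dots,e_u$, such that $e_j$ has one vertex in $\sigma_i$ for each $i\in I_j$. Call $I_j$ active if $\{v_i:i\in I_j\}=e_j$. These events are independent and have probability $k^{-k}$. If $Y$ contains an active set, then our set of vertices is not a clique. Lemma \ref{lem:avoid} now gives \eqref{eq:dense}.
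\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:uniform}]
Let $h=\lfloor\frac{m-1}{k-1}\rfloor$, so that $(k-1)h<m\leq2(k-1)h$. Given $\varepsilon\in(0,1)$, take $h$ disjoint classes of $\lfloor\varepsilon n/h\rfloor$ vertices. Let the missing edges of $H$ be the $k$-sets that lie inside a class. Among any $m$ missing edges, some $k$ lie in the same class, so there is no complete $m$-tuple.

As $n\to\infty$ we have $\omega(H)/n\to1-\varepsilon$ and $c_m(H)/\binom nm\to a(\varepsilon)$. Here $a(\varepsilon)$ is the probability that no class receives $k$ of $m$ independent points, when each point falls into each class with probability $\varepsilon/h$. Thus
\begin{equation}\label{eq:example}
\beta(\alpha,k,m)\leq1-\varepsilon\qquad\text{whenever }\alpha<a(\varepsilon).
\end{equation}

Take $\varepsilon=\frac1{11}\min\{1,\lambda\}$, so that $2e\varepsilon\leq\frac12\min\{1,\lambda\}$. A given set of $k$ points falls into a single class with probability $\pi=\varepsilon^k/h^{k-1}$, and
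\[\binom{m-1}{k-1}\pi\leq(2e)^{k-1}\varepsilon^k.\]
Each of these $\binom mk$ events is mutually independent of all but at most $\Delta=k\binom{m-1}{k-1}$ others, and $\Delta\pi\leq k2^{-k}/(2e)<\frac14$. Hence $\pi\leq2\pi(1-2\pi)^\Delta$. The Lov\'asz Local Lemma \cite[Lemma 5.1.1]{as} then gives $a(\varepsilon)\geq(1-2\pi)^{\binom mk}$, so
\[\ln\frac1{a(\varepsilon)}\leq4\pi\binom mk\leq\frac{2m}{ek}(2e\varepsilon)^k<m\lambda^k=\ln\frac1\alpha.\]
Now apply \eqref{eq:example}.
\end{proof}

{\em Remark.} In the same example take $\varepsilon=1-\delta$ with $0<\delta\leq\frac12$, and let $j=m-(k-1)h\in[k-1]$. The probability that every class receives exactly $k-1$ points is
\[\frac{m!}{(k-1)!^{\,h}\,j!}\Big(\frac{1-\delta}h\Big)^{m-j}\delta^j\geq\frac{m!}{m^m}\,2^{-m}\delta^{k-1}>(2e)^{-m}\delta^{k-1}.\]
By \eqref{eq:example}, $\beta(6^{-m},k,m)\leq(e/3)^{m/(k-1)}$ for large $m$, as claimed in the introduction.

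\subsection*{The dependence on $\alpha$}
For $f\geq0$ on $V^m$, define $\|f\|_\square=\big(\E\prod_wf(x^w)\big)^{1/k^m}$, where the expectation is over a uniformly random array. Thus $b(H)^{1/k}=\|\chi\|_\square^{k^{m-1}}$. We use the well-known inequality
\begin{equation}\label{eq:holder}
\E\prod_wf_w(x^w)\leq\prod_w\|f_w\|_\square\qquad\text{for all functions }f_w\geq0.
\end{equation}
To verify it, average first over the $i$th row. This gives a product $U_1\cdots U_k$ of functions of the other rows, where $U_a$ involves only the $f_w$ with $w_i=a$. We have $\E\prod_aU_a\leq\prod_a(\E U_a^k)^{1/k}$. Each $\E U_a^k$ has the form of the left side of \eqref{eq:holder}, with functions that no longer depend on the index $w_i$. Repeating this for all $i$ proves \eqref{eq:holder}. Taking all but one of the $f_w$ equal to $1$ shows that $\E f\leq\|f\|_\square$. All this holds for any number of rows.

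The next lemma was prompted by Mubayi's work on large blow-ups \cite{mubayi}, which studies the densities of the same partial arrays. We claim no originality for the method.

\begin{lemma}\label{lem:patterns}
If $\gamma>0$, then $\|\chi\|_\square\geq\max\{\gamma,\gamma/(\gamma+\zeta)\}$.
\end{lemma}

\begin{proof}
We know that $\|\chi\|_\square\geq\gamma$, so we may assume $\zeta<1$. For a random array let $J=\{w:\chi(x^w)=1\}$. There are $\binom mkk^k=\zeta k^m$ ways to pick $k$ entries from different rows, and $J$ is determined by which of these choices are edges. So $J$ takes at most $2^{\zeta k^m}$ values. By \eqref{eq:holder}, each value $J_0$ has probability at most $\|\chi\|_\square^{|J_0|}$. With $z=\zeta/\gamma$ we obtain
\[1+\zeta\leq\|1+z\chi\|_\square=\big(\E(1+z)^{|J|}\big)^{1/k^m}\leq2^\zeta\max\{1,(1+z)\|\chi\|_\square\}.\]
Since $1+\zeta>2^\zeta$, the maximum exceeds $1$. Hence $\|\chi\|_\square>1/(1+z)=\gamma/(\gamma+\zeta)$.
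\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The first assertion follows from Lemmas \ref{lem:reduction} and \ref{lem:patterns}. Indeed, by \eqref{eq:gamma}, replacing $\gamma$ by $\alpha$ costs at most a factor $(1-\frac1{2k^{m-1}})^{k^{m-1}}\geq\frac12$.

For the second assertion we use the removal lemma, as Balogh, Jiang, and Luo \cite{bjl} did for a generalized Tur\'an problem. Fix $m>k$ and $\eta\in(0,1)$. By the hypergraph removal lemma \cite{gowers, nrs, rs}, there is $\gamma_0=\gamma_0(\eta,k,m)>0$ with the following property. If $\gamma\leq\gamma_0$, then there is a set of at most $\eta n^k/k!$ edges such that every clique of size $m$ contains one of them.

Suppose $\gamma\leq\gamma_0$, and let $R\subset V^k$ be the set of orderings of these edges. Write $x=(y,z)\in V^k\times V^{m-k}$. Then $R$ has density at most $\eta$, and by symmetry $\E[1_R(y)\chi(y,z)]\geq\gamma/\binom mk$. Let $K=k^{m-k}\geq2$. For a random array $Z$ with $m-k$ rows, put $\psi_Z(y)=\prod_w\chi(y,z^w)$, the product being over its $K$ transversals. By \eqref{eq:holder} and H\"older's inequality,
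\[\E_{Z,y}\,\psi_Z(y)\geq\E_y\big(\E_z\chi(y,z)\big)^K\geq\eta^{1-K}\Big(\gamma\Big/\binom mk\Big)^K.\]
Applying \eqref{eq:holder} to the first $k$ rows, followed by Jensen's inequality, gives $b(H)\geq(\E_{Z,y}\psi_Z(y))^{k^k}$. Hence $\|\chi\|_\square\geq\eta^{-1/2}\gamma/\binom mk$.

If instead $\gamma>\gamma_0$, then $\|\chi\|_\square>\gamma_0$. So in both cases $\|\chi\|_\square\geq\eta^{-1/2}\alpha/(2\binom mk)$ once $\alpha$ is small enough in terms of $\eta$, $k$ and $m$. As $\eta$ is arbitrary, Lemma \ref{lem:reduction} completes the proof.
\end{proof}

\section{Applications}\label{sec:app}

We first record what the new bounds say about Helly-type theorems. Call a family of sets {\em intersecting} if its members have a common point. Let $m\geq k\geq2$, and consider two properties of a finite family $F$.
\begin{enumerate}
\item[(H)] A subfamily with at least $k$ members is intersecting whenever all its $k$-tuples are.
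\item[(C)] If $F_1,\dots,F_m\subset F$ are nonempty and $K_1\cap\dots\cap K_m\neq\emptyset$ for all choices $K_i\in F_i$, then some $F_i$ is intersecting.
\end{enumerate}
Holmsen and Lee \cite{hl} showed that these hold in convexity spaces of bounded Radon number. In their theorem $m$ is much larger than $k$, which is the situation where our bounds gain the most.

\begin{corollary}
Let $F$ be a family of $n\geq m$ sets satisfying {\rm(H)} and {\rm(C)}, with at least $\alpha\binom nm$ intersecting $m$-tuples. Then $F$ has an intersecting subfamily of size at least
\[\Big(1-24k\big(\tfrac1m\ln\tfrac1\alpha\big)^{1/k}\Big)n.\]
If $k=2$, it also has one of size at least $\exp(-Cm^5\ln^2(e/\alpha))\,n$.
\end{corollary}

\begin{proof}
As in \cite{holmsen}, let $H$ be the hypergraph of intersecting $k$-tuples. By (H), its cliques of size at least $k$ are the intersecting subfamilies of size at least $k$. By (C), it has no complete $m$-tuple. Apply Theorems \ref{thm:uniform} and \ref{thm:graphs}.
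\end{proof}

The estimate \eqref{eq:count} does not require any forbidden substructure, so it also applies to ordinary subgraphs.

\begin{corollary}
There is an absolute constant $C'$ such that every graph on $n\geq\exp(C'm^5\ln^2(e/\alpha))$ vertices with at least $\alpha\binom nm$ cliques of size $m$ contains $K_2(m)$ as a subgraph.
\end{corollary}

\begin{proof}
A random array has a repeated entry within some row with probability at most $m/n$. If $C'$ is large enough, this is less than $b(H)$ by \eqref{eq:gamma} and \eqref{eq:count}. So some full array has $2m$ distinct entries.
\end{proof}

For comparison, applying Erd\H os's theorem \cite{erdos} to the hypergraph of cliques requires $n$ to be of order $\alpha^{-2^{m-1}}$.

\medskip

{\em Remark.} We close with upper bounds as $\alpha\to0$, which were asked for in \cite{holmsen}. Let $G$ be an $m$-partite $k$-uniform hypergraph with parts of size $N$ and with $\rho N^m>0$ cliques of size $m$. Suppose we cannot choose $k$ vertices in each part so that all transversals are cliques. Every clique of size $m$ has one vertex in each part, so the members of a complete $m$-tuple would lie in $m$ different parts. Hence $G$ has no complete $m$-tuple. Also $\omega(G)=m$ and $c_m(G)\geq e^{-m}\rho\binom{mN}m$, and therefore
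\begin{equation}\label{eq:turan}
\beta(e^{-m}\rho,k,m)\leq1/N.
\end{equation}
The usual deletion method gives such a $G$ for $m=k$ with $\rho=\Omega(N^{-(k^2-k)/(k^k-1)})$. We can add further parts by making every partite $k$-set that meets them an edge. So for all fixed $m\geq k$,
\[\beta(\alpha,k,m)=O\big(\alpha^{(k^k-1)/(k^2-k)}\big).\]

Conversely, by \eqref{eq:turan}, a bound $\beta=\Omega(\alpha^a)$ forces $\rho=O(N^{-1/a})$. For $m=k$, any $a<k^{k-1}$ would disprove Mubayi's conjecture \cite{mubayi02} that Erd\H os's bound for complete $k$-partite hypergraphs is tight. For $k=2$ and $m=3$, any $a<4$ would give a power saving over the bound $o(N^{11/4})$ of \cite{bjl} for the number of triangles in a $K_{2,2,2}$-free graph, and we know of no such saving. It remains open whether the optimal exponent is polynomial in $m$ for fixed $k$, and whether Theorem \ref{thm:graphs} has an analogue for $k\geq3$.

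\end{document}
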